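# Relativistic axionically active plasma in the field of dynamic aether: Nonlinear stability bounds and the exact threshold of instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balakin and Valiullin showed that axion-aether forces can split a cosmological plasma into hot and cold components, and they read this splitting as a symptom of instability. We include the cooperative electromagnetic field and determine when the instability occurs. The three forces of the model reduce to one function of time for each sort of particles. This gives the general distribution function, which contains a factor missing from the earlier solution. We then bound the field energy for perturbations of any amplitude; the bound excludes instability caused by a difference of temperatures alone. Under accelerated expansion the field stays bounded even if the heating is unlimited. For $a\propto t^\gamma$, $0<\gamma<1$, and particle momenta $\mathcal P_s\propto t^{\delta_s}$, the exact threshold of linear instability is $\max_s\delta_s=-\min(\gamma/2,1-\gamma)$. Thus a plasma can be unstable although all its components cool. On the quasi-periodic background we find an exponential instability.

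## Introduction

In [1] Balakin and Valiullin constructed a kinetic theory of a plasma coupled to an axion field and to the dynamic aether. In [2] they integrated its characteristic equations on the Friedmann–Lemaître–Robertson–Walker (FLRW) background, in two special cases and without an electromagnetic field. They found that some sorts of particles can be heated while others cool. Whether such a plasma is unstable was left open, and this is the question addressed here.

Linear plasma modes in an expanding Universe were studied in [3–5], and with axionic and non-minimal couplings in [6]. The closest rigorous results are phase mixing for a relativistic gas without self-interaction [7] and nonlinear Landau damping for the non-relativistic Vlasov–Poisson system with $\gamma<1/2$ [8]. Future stability is also known for Einstein–Vlasov models with accelerated expansion [9] and for the Milne model with charged matter [10]. These works do not contain the forces of [2]. We treat the relativistic multi-component Vlasov–Maxwell system with these forces, and we study the growth of the field rather than its damping.

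We adapt three classical ideas: the free energy bound of Gardner and Fowler [11, 12] (see [13] for the relativistic theorem in flat space-time), the refocusing of phase-mixed perturbations known from the Orr mechanism and the plasma echo [14, 15], and parametric resonance [16].

Section I reduces the master equations. Section II derives estimates valid for any scale factor. Section III applies them to the five backgrounds of [2], and Section IV summarizes the results and their limits.

## I. The Formalism

### A. Background field configuration

As in [2], the plasma and its electromagnetic field form a test subsystem on the background

$$ds^2=dt^2-a^2(t)\,d\mathbf x^2,\qquad U^j=\delta^j_0,\qquad \phi=\phi(t). \tag{1}$$

We put $c=1$, $a(t_0)=1$, $H=\dot a/a$, and use Heaviside units. A prime denotes the derivative with respect to conformal time, $d\eta=dt/a$, and $\mathcal H=a'/a$. The index $s$ labels finitely many sorts of particles with masses $m_s>0$ and charges $e_s\ne0$. The letter $C$ denotes constants independent of time and of the perturbation.

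Let $\mathbf E,\mathbf B$ be the physical fields multiplied by $a^2$. The electrodynamic equations of [1] become

$$\varepsilon\mathbf E'=\nabla\times\mathbf B-\Phi'\mathbf B-\mathbf J,\quad \mathbf B'=-\nabla\times\mathbf E,\quad \varepsilon\nabla\cdot\mathbf E=Q,\quad \nabla\cdot\mathbf B=0. \tag{2}$$

Here $\varepsilon=1+\mathcal A>0$ is the aetheric permittivity, constant as in [1]. The function $\Phi$ equals $\sin\phi$ up to a sign that plays no role.

### B. Kinetic equations and generalized forces

The kinetic equations are

$$\frac{p^j}{m_s}\left(\frac{\partial}{\partial x^j}-\Gamma^l_{jk}p^k\frac{\partial}{\partial p^l}\right)f_s+\frac{\partial}{\partial p^i}\left(\mathcal F^i_sf_s\right)=0. \tag{3}$$

We retain the classical Lorentz force and all three forces of [2]: the Stokes, gradient and tidal ones.

On the background (1) the susceptibility tensor $\mathcal R_{ikmn}$ is built from $g_{ik}$ and $U_i$. Hence $\mathcal R_{ikmn}U^m$ is proportional to $U_ig_{kn}-U_kg_{in}$, and the tidal force has the same structure as the other two. The total force is

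$$\mathcal F^i_s=\frac{\dot b_s}{m_sb_s}\left[p^i\,U_kp^k-U^i\,p_kp^k\right]+\frac{e_s}{m_s}F^i{}_kp^k . \tag{4}$$

In the notation of [2], the function $b_s>0$ is defined by $b_s(t_0)=1$ and

$$\begin{aligned}\frac{\dot b_s}{b_s}={}&-\lambda_{(S)}(1+\nu_{(S)}\cos\phi)-\lambda_{(G)}\dot\phi\sin\phi\,(1+\nu_{(G)}\cos\phi)\\&+\lambda_{(T)}(1+\nu_{(T)}\cos\phi)\left[(3q_1+4q_2+q_3)\dot H+(6q_1+6q_2+q_3)H^2\right].\end{aligned} \tag{5}$$

The couplings may depend on $s$. Without a field, the physical momentum evolves as $\mathcal P_s\propto b_s/a$. In the first special case of [2] the axion is frozen, $\lambda_{(S)}=\tilde\lambda_{(S)}H$ and $\lambda_{(T)}=\tilde\lambda_{(T)}/H$. Then

$$b_s=a^{\sigma_{1s}}\left[H/H(t_0)\right]^{\sigma_{2s}} \tag{6}$$

with constant guiding parameters $\sigma_{1s},\sigma_{2s}$.

The force (4) has the divergence $\partial\mathcal F^i_s/\partial p^i=3\dot b_sp^0/(m_sb_s)$. Therefore the quantity conserved along the characteristics is $b_s^3f_s$. Put $w_\alpha=-p_\alpha/b_s$, $r=|\mathbf w|$, $\mathbf n=\mathbf w/r$ and, up to a normalization constant,

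$$f_s=b_s^{-3}\,g_s(\eta,\mathbf x,\mathbf w)\,\delta(p_kp^k-m_s^2).$$

Equation (3) and the sources in (2) take the form

$$g_s'+\mathbf v_s\cdot\nabla g_s+\frac{e_s}{b_s}(\mathbf E+\mathbf v_s\times\mathbf B)\cdot\nabla_wg_s=0, \tag{7}$$

$$\mathbf v_s=\frac{y_s\,\mathbf n}{\sqrt{1+y_s^2}},\qquad y_s=\frac{b_sr}{m_sa},\qquad (Q,\mathbf J)=\sum_se_s\int(1,\mathbf v_s)\,g_s\,d^3w. \tag{8}$$

Without a field, (7) is a free transport equation, and we obtain the following.

**Result 1.** *For any $a(t)$, $\phi(t)$ and any combination of the three forces, the general field-free solution on the mass shell is*

$$f_s=b_s^{-3}\,G_s\!\left(\mathbf x-\int_{\eta_0}^\eta\mathbf v_s\,d\eta,\ \mathbf w\right)\delta(p_kp^k-m_s^2), \tag{9}$$

*where $G_s$ is arbitrary.*

The solutions written in [2] lack the factor $b_s^{-3}$. Without it the number of particles in a comoving volume would vary as $b_s^3$. For $b_s=a$ this factor reproduces the normalization of the equilibrium example in [1].

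### C. The unperturbed plasma

The unperturbed state is $g_s=\mu_s(r)\ge0$, $\mathbf E=\mathbf B=0$, with $\sum_se_s\int\mu_s\,d^3w=0$. We assume that each $\mu_s$ is a nonzero, non-increasing $C^1$ function, and that $\mu_s$ and $d\mu_s/dr$ decay faster than any power. Jüttner–Chernikov profiles with arbitrary temperatures $T_s$ are included. Define

$$\psi_s=\sqrt{-\frac{d\mu_s}{dr}},\qquad \omega_s^2=\frac{e_s^2}{3\varepsilon b_s}\int|\mathbf v_s|\psi_s^2\,d^3w,\qquad \omega_p^2=\sum_s\omega_s^2 .$$

The quantity $\omega_p$ is the conformal plasma frequency. Since $|\mathbf v_s|\le y_s$, we have $\omega_p^2\le C/a$.

We measure the field by

$$u=\left(\varepsilon\|\mathbf E\|^2+\|\mathbf B\|^2\right)^{1/2},$$

where $\|\cdot\|$ is the $L^2$ norm in $\mathbf x$. Free radiation keeps $u$ constant. By instability we mean growth of $u$, that is, amplification of the physical field relative to the adiabatic law $a^{-2}$. From (2),

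$$\tfrac12(u^2)'=-\int\mathbf E\cdot\mathbf J\,d^3x-\Phi'\int\mathbf E\cdot\mathbf B\,d^3x. \tag{10}$$

## II. Analysis of Plasma Perturbations

### A. Perturbations of arbitrary amplitude

Consider a $C^1$ solution of (2), (7) in a periodic box, with $g_s\ge0$ and $(1+r)^5g_s$ bounded on compact time intervals. For $z>0$ put

$$D_s(\eta,z)=\iint_{r>z}\big(g_s-\mu_s(z)\big)_+\,d^3x\,d^3w+\iint_{r<z}\big(\mu_s(z)-g_s\big)_+\,d^3x\,d^3w\ \ge0,$$

where $X_+=\max(X,0)$. The identity $X_+=X+(-X)_+$ gives

$$D_s=\iint\big(g_s-\mu_s(z)\big)_+\,d^3x\,d^3w+\iint_{r<z}\big(\mu_s(z)-g_s\big)\,d^3x\,d^3w .$$

The flow of (7) preserves $d^3x\,d^3w$, so the first integral is constant. The second changes only through the flux across the sphere $r=z$, to which the magnetic force is tangent. Thus

$$D_s'=\frac{e_s}{b_s}\int d^3x\oint_{r=z}(\mathbf n\cdot\mathbf E)\,g_s\,dS. \tag{11}$$

We introduce the weight $W_s(\eta,r)=b_s|\mathbf v_s|$ and the free energy

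$$\mathcal E=\frac{u^2}{2}+\sum_s\int_0^\infty W_s(\eta,z)\,D_s(\eta,z)\,dz .$$

Since $\mu_s$ is monotone, $\mathcal E$ vanishes for the unperturbed plasma. By dominated convergence, it tends to zero when $u$ and $\iint(1+r)|g_s-\mu_s|$ do.

Equation (11) gives $\sum_s\int W_sD_s'\,dz=\int\mathbf E\cdot\mathbf J\,d^3x$, which cancels the first term in (10). Hence

$$\mathcal E'=\sum_s\int_0^\infty W_s'D_s\,dz-\Phi'\int\mathbf E\cdot\mathbf B\,d^3x .$$

With $\kappa_s=b_s'/b_s$, formula (8) yields

$$\frac{W_s'}{W_s}=v_s^2\,\kappa_s+(1-v_s^2)(2\kappa_s-\mathcal H). \tag{12}$$

This ratio lies between $\kappa_s$ and $2\kappa_s-\mathcal H$. Also, $|\int\mathbf E\cdot\mathbf B\,d^3x|\le u^2/(2\sqrt\varepsilon)$. Therefore $\mathcal E'\le\Lambda\mathcal E$, where

$$\Lambda=\max_s\ \max\left\{|\Phi'|/\sqrt\varepsilon,\ \kappa_s,\ 2\kappa_s-\mathcal H\right\}.$$

**Result 2.** *For a perturbation of any amplitude, as long as the solution exists,*

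$$\frac{u^2(\eta)}{2}\le\mathcal E(\eta)\le\mathcal E(\eta_0)\exp\int_{\eta_0}^\eta\Lambda\,d\eta. \tag{13}$$

*The exponential factor does not depend on the densities, temperatures, masses or charges, or on the size of the box.*

Two consequences concern an expanding Universe, $\mathcal H\ge0$.

1. If the axion is frozen and the forces are of the friction type, $\kappa_s\le0$, then $\Lambda=0$. The field energy never exceeds the initial free energy, however far apart the temperatures are driven.
2. If only the gradient force acts (the second special case of [2]), then $\int\Lambda\,d\eta\le C\int|\dot\phi|\,dt$. This integral is finite for all three axion solutions given in [2] for standard inflation, so the field stays bounded.

### B. Linear perturbations

Now let $\mathbf x\in\mathbb R^3$ and $g_s=\mu_s+\psi_s\zeta_s$. Linearization gives (2) together with

$$\zeta_s'+\mathbf v_s\cdot\nabla\zeta_s=\frac{e_s}{b_s}\psi_s\,\mathbf n\cdot\mathbf E,\qquad (Q,\mathbf J)=\sum_se_s\int(1,\mathbf v_s)\psi_s\zeta_s\,d^3w. \tag{14}$$

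We define the size $N$ of the initial perturbation and the amplification factor $\mathcal G$ by

$$N^2=u^2(\eta_0)+\sum_s\int r\,\|\zeta_s(\eta_0)\|^2d^3w,\qquad \mathcal G(\eta)=\sup_{N\le1}u(\eta).$$

The supremum runs over data obeying the two divergence constraints in (2). The coupling terms are bounded operators in this norm, so the linear problem is globally well posed.

We need two estimates. First, consider

$$\mathcal E_2=\frac{u^2}{2}+\frac12\sum_s\int W_s\|\zeta_s\|^2d^3w .$$

Initially $W_s\le r/m_s$, so $\mathcal E_2(\eta_0)\le CN^2$. The terms $\mathbf E\cdot\mathbf J$ cancel as before, and

$$\mathcal E_2'=\frac12\sum_s\int W_s'\|\zeta_s\|^2d^3w-\Phi'\int\mathbf E\cdot\mathbf B\,d^3x\le\Lambda\mathcal E_2. \tag{15}$$

Second, free transport preserves $\|\zeta_s\|$ at each $\mathbf w$, so that

$$\|\zeta_s(\eta)\|\le\|\zeta_s(\eta_0)\|+C\psi_s\int_{\eta_0}^\eta\frac{u}{b_s}\,d\tau. \tag{16}$$

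Put $V_s=\min(1,b_s/a)$; then $|\mathbf v_s|\le C(1+r)V_s$. We insert (16) into the current and apply the Cauchy–Schwarz inequality. With (10) this gives

$$u'\le C|\Phi'|\,u+C\sum_sV_s(\eta)\left[N+\int_{\eta_0}^\eta\frac{u(\tau)}{b_s(\tau)}\,d\tau\right]. \tag{17}$$

### C. Homogeneous perturbations

The nonlinear system admits exact solutions with $\mathbf B=0$, $\mathbf E=E(\eta)\mathbf e_3$ and $g_s=\mu_s(|\mathbf w-A_s(\eta)\mathbf e_3|)$, where

$$A_s'=\frac{e_sE}{b_s},\qquad \varepsilon E'=-\sum_se_s\int v_{s3}(\eta,\mathbf w+A_s\mathbf e_3)\,\mu_s(r)\,d^3w. \tag{18}$$

In terms of $\xi_s=b_s\omega_sA_s/e_s$, the linearization of (18) reads

$$E'=-\sum_s\omega_s\xi_s,\qquad \xi_s'=\omega_sE+\big(\ln b_s\omega_s\big)'\,\xi_s. \tag{19}$$

## III. Examples of Plasma Behavior and Criteria of Instability

We now use the law (6), so that $\Phi'=0$.

### A. Accelerated expansion

This subsection covers the de Sitter law, the power law with $\gamma>1$, the expanding branch of the bounce $a\propto e^{ht^2}$, and the super-inflation $a=e^{\nu\sinh H_*(t-t_0)}$. In each case $a\ge1$, and $t\to\infty$ corresponds to a finite conformal time $\eta_*$.

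The logarithmic derivative of $b_s/a$ is $(\sigma_{1s}-1)H+\sigma_{2s}\dot H/H$, and it does not change sign at late times. Hence $b_s/a$ is eventually monotone.

#### 1. Linear perturbations

For $\tau\le\eta$ we have $V_s(\eta)/b_s(\tau)\le C/a(\tau)\le C$. For a cooled component this follows from $V_s(\eta)\le Cb_s(\tau)/a(\tau)$. For a heated one it follows from $V_s\le1$ and $b_s\ge a/C$.

Thus (17) gives $u'\le CN+C\int_{\eta_0}^\eta u\,d\tau$ on a finite interval. Gronwall's inequality yields $u\le CN$.

#### 2. Nonlinear perturbations

We return to the periodic box and let $\mu_s$ be Schwartz functions of $\mathbf w$. For a heated component the effective mass $M_s=m_sa/b_s$ tends to zero, and the derivatives of $\mathbf v_s=\mathbf w/\sqrt{r^2+M_s^2}$ become singular. To compensate for this we use the operators

$$Z=\ell_s\nabla_w,\qquad \ell_s(\eta)=\min_{\eta_0\le\tau\le\eta}M_s(\tau).$$

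Since $\ell_s\le M_s$, every $Z^j\mathbf v_s$ is bounded uniformly in time. The function $h_s=g_s-\mu_s$ satisfies

$$h_s'+\mathbf v_s\cdot\nabla h_s+\frac{e_s}{b_s\ell_s}\mathbf F\cdot Zh_s=-\frac{e_s}{b_s}\mathbf E\cdot\nabla_w\mu_s,\qquad \mathbf F=\mathbf E+\mathbf v_s\times\mathbf B. \tag{20}$$

Put

$$\mathcal N^2=\varepsilon\|\mathbf E\|_{H^4}^2+\|\mathbf B\|_{H^4}^2+\sum_s\sum_{|i|+|j|\le4}\iint(1+r^2)^2\,|\partial_x^iZ^jh_s|^2\,d^3x\,d^3w .$$

We apply $\partial_x^iZ^j$ to (20) and $\partial_x^i$ to (2). The transport field is divergence-free, so only the following terms contribute to $\mathcal N'$.

1. The time derivative of $Z^j$ gives the factor $|j|\,\ell_s'/\ell_s\le0$. This term can be dropped.
2. The commutator with $\mathbf v_s\cdot\nabla$ contains at most four derivatives of $h_s$, with bounded coefficients. It contributes at most $C\mathcal N$.
3. The current obeys $\|\mathbf J\|_{H^4}\le C\mathcal N$, because $(1+r^2)^{-1}$ is square integrable.
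4. The commutator with the force consists of products $(\partial_x^{i'}Z^{j'}\mathbf F)\cdot Z\partial_x^{i-i'}Z^{j-j'}h_s$ with $|i'|+|j'|\ge1$. If $|i'|\le2$, we apply the embedding $H^2_x\subset L^\infty_x$ to the field. If $|i'|\ge3$, the second factor has at most two derivatives, and we apply the embedding to its weighted $L^2_w$ norm. The contribution is at most $C\mathcal N^2/(b_s\ell_s)$.
5. The right-hand side of (20) and the derivative of the weight contribute at most $C(\mathcal N+\mathcal N^2)/b_s$.

Since $\ell_s\le m_s$, we obtain

$$\mathcal N'\le R\,(\mathcal N+\mathcal N^2),\qquad R=C\Big(1+\sum_s\frac1{b_s\ell_s}\Big). \tag{21}$$

The same estimates, used in the standard iteration scheme [17], give a unique local solution that continues while $\mathcal N$ is finite.

Suppose that $I=\int_{\eta_0}^{\eta_*}R\,d\eta$ is finite. By (21), the ratio $\mathcal N/(1+\mathcal N)$ grows at most by the factor $e^I$. Hence $\mathcal N(\eta_0)\le e^{-I}/2$ implies $\mathcal N\le2e^I\mathcal N(\eta_0)$ for all times.

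For a heated component $b_s\ell_s\ge a/C$, so its contribution to $I$ is always finite. For a cooled component $\ell_s$ is bounded below, and the condition is $\int^\infty dt/(ab_s)<\infty$.

**Result 3.** *On the accelerating backgrounds, $\mathcal G$ is bounded for all $\sigma_{1s},\sigma_{2s}$. If $\int^\infty dt/(ab_s)<\infty$ for every $s$, then perturbations small in the norm $\mathcal N$ give global nonlinear solutions and remain small.*

For the de Sitter, bounce and super-inflationary laws the last condition holds whenever all $\sigma_{1s}>-1$. This range includes the unlimited heating, $\sigma_{1s}>1$, singled out in [2]. The constants here may depend on the density.

### B. Decelerated power-law expansion

Let $a=(t/t_0)^\gamma$ with $0<\gamma<1$. Then $\mathcal P_s\propto t^{\delta_s}$, where $\delta_s=\gamma(\sigma_{1s}-1)-\sigma_{2s}$. We choose the unit of time so that $\eta=(t/t_0)^{1-\gamma}$. Then

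$$a=\eta^\alpha,\qquad b_s=\eta^{\beta_s},\qquad \alpha=\frac{\gamma}{1-\gamma},\qquad \beta_s=\alpha+\frac{\delta_s}{1-\gamma}.$$

Let $\beta=\beta_1$ be the largest of the $\beta_s$, and put

$$p=(\alpha-\beta)_+,\qquad \lambda=(2\beta-\alpha)_+,\qquad \theta=\min(\alpha/2,1).$$

Since $\Lambda\le C/\eta$, estimate (15) gives the preliminary bound $u\le C\eta^CN$.

#### 1. First upper bound

By (12),

$$\eta W_s'/W_s=2\beta_s-\alpha+d_sv_s^2,\qquad d_s=\alpha-\beta_s .$$

Hence $Y=\eta^{-\lambda}\mathcal E_2$ obeys

$$Y'\le\sum_{s:\,d_s>0}\frac{d_s}{2\eta^{1+\lambda}}\int v_s^2\,W_s\|\zeta_s\|^2d^3w. \tag{22}$$

In the region $r\le\eta^{d_s/2}$ we have $v_s^2\le\eta^{-d_s}/m_s^2$. This region contributes at most $C\eta^{-1-d_s}Y$.

In the region $r>\eta^{d_s/2}$ we use (16) and the preliminary bound:

$$\|\zeta_s(\eta)\|^2\le2\|\zeta_s(1)\|^2+C\eta^C\psi_s^2N^2 .$$

The second term contributes at most $C\eta^{-2}N^2$, since $\psi_s$ decays faster than any power. For the first term we note that, at fixed $r$,

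$$\eta^{-\lambda}v_s^2W_s\le\frac r{m_s}\,\frac{y_s^2}{(1+y_s^2)^{3/2}},\qquad d_s\frac{d\eta}{\eta}=-\frac{dy_s}{y_s},\qquad \int_0^\infty\frac{y\,dy}{(1+y^2)^{3/2}}=1 .$$

Its contribution to (22), integrated over all times, is therefore at most $N^2/m_s$. Gronwall's inequality gives $Y\le CN^2$, that is,

$$\mathcal G\le C\eta^{(\beta-\alpha/2)_+}. \tag{23}$$

#### 2. Second upper bound

For $\alpha>2$ a better estimate is available. Put $p_*=p$ if $p\le1$; otherwise fix $p_*$ with $1<p_*<\min(p,\alpha-1)$. Let $\Sigma(\eta)=1+\int_1^\eta\tau^{-p_*}d\tau$.

The functions $\eta^{p_*}V_s$ do not increase, and $V_s/b_s\le\eta^{-\alpha}$. Consequently,

$$\frac1{b_s(\tau)}\int_\tau^\eta V_s\,d\eta\le\tau^{p_*-\alpha}\,\Sigma(\eta).$$

We integrate (17) and exchange the order of integration:

$$\frac{u(\eta)}{\Sigma(\eta)}\le CN+C\int_1^\eta\tau^{p_*-\alpha}\Sigma(\tau)\,\frac{u(\tau)}{\Sigma(\tau)}\,d\tau .$$

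The kernel $\tau^{p_*-\alpha}\Sigma$ is $O(\tau^{1-\alpha}\ln\tau)$ for $p_*\le1$ and $O(\tau^{p_*-\alpha})$ for $p_*>1$. It is integrable in both cases, so $\mathcal G\le C\Sigma$. Thus, for $\alpha>2$,

$$\mathcal G\le C\eta^{1-p}\ \ (p<1),\qquad \mathcal G\le C(1+\ln\eta)\ \ (p=1),\qquad \mathcal G\le C\ \ (p>1). \tag{24}$$

#### 3. Lower bound

We construct a perturbation whose charge density is negligible until a prescribed late moment $\eta=L$, when it comes into focus. Fix a small $\epsilon>0$. Consider a plane wave $e^{i\mathbf k\cdot\mathbf x}$ with

$$k=L^{p-\theta+\epsilon},$$

which is axially symmetric about $\mathbf k$. Then $\mathbf B=0$ and $\mathbf E=E\,\mathbf k/k$.

Let $z=\mathbf n\cdot\mathbf k/k$. Choose a smooth function $\varphi(r,z)$ with $\int\varphi\,d^3w=1$, compactly supported in the set where $r>0$, $\psi_1>0$ and $|z|<1$. Define

$$e_1\psi_1\zeta_1^{\rm f}=\varphi\,e^{ikzS},\qquad S(\eta,r)=\int_\eta^L|\mathbf v_1|\,d\tau,\qquad E^{\rm f}=\frac1{i\varepsilon k}\int\varphi\,e^{ikzS}d^3w,$$

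and $\zeta_s^{\rm f}=0$ for $s\ne1$. These functions satisfy the free transport equation. By charge conservation they also satisfy all of the equations (2). At the focal moment, $|E^{\rm f}(L)|=1/(\varepsilon k)$.

On the support of $\varphi$ we have $|\mathbf v_1|\ge L^{-p}/C$ for $1\le\eta\le L$. Therefore $kS\ge L^{\epsilon-\theta}(L-\eta)/C$. Repeated integration by parts in $z$ gives, for every $j$,

$$|E^{\rm f}(\eta)|\le\frac{C_j}{k}\left[1+L^{\epsilon-\theta}(L-\eta)\right]^{-j}. \tag{25}$$

Take the exact solution of (2), (14) with the data $(E^{\rm f},\zeta^{\rm f})$ at $\eta=1$. The modulus $|\zeta_1^{\rm f}|$ does not depend on $L$, and $E^{\rm f}(1)\to0$ as $L\to\infty$ by (25). Hence $N\le C$ per unit volume.

The difference between the exact solution and $(E^{\rm f},\zeta^{\rm f})$ vanishes initially. It solves the linear system with the additional source $(e_s/b_s)\psi_szE^{\rm f}$ in (14). In the norm $\sqrt{2\mathcal E_2}$ this source has the size $\sqrt\varepsilon\,\omega_p|E^{\rm f}|$. Estimate (15) and Duhamel's formula give

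$$|E(L)-E^{\rm f}(L)|\le\int_1^L\left(\frac L\eta\right)^{C}\omega_p\,|E^{\rm f}|\,d\eta\le\frac{C_j}{k}\left(L^{C+1-j\epsilon}+L^{\theta-\alpha/2-\epsilon}\right). \tag{26}$$

The first term comes from $\eta\le L/2$, where we used $\theta\le1$. The second comes from $\eta\ge L/2$, where $\omega_p\le CL^{-\alpha/2}$.

Since $\theta\le\alpha/2$, both terms in parentheses tend to zero if $j$ is large. Thus $|E(L)|\ge1/(2\varepsilon k)$ for large $L$.

These estimates are uniform for wave vectors of length between $k$ and $2k$. By superposition and Plancherel's theorem they hold for square integrable data, and the real or imaginary part gives a real solution. Consequently, for every $\epsilon>0$ and all large $L$,

$$\mathcal G(L)\ge L^{\theta-p-\epsilon}/C. \tag{27}$$

#### 4. The threshold

We return to cosmological time. Put

$$\delta=\max_s\delta_s,\qquad \delta_*=\min\left(\frac\gamma2,\ 1-\gamma\right),$$

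and let $\chi$ be the infimum of the numbers $\chi'\ge0$ for which $\mathcal G=O(t^{\chi'})$. We have $(1-\gamma)\theta=\delta_*$ and $(1-\gamma)p=(-\delta)_+$, while $\alpha>2$ means $\gamma>2/3$. Estimates (23), (24) and (27) now combine as follows.

**Result 4.** *The amplification factor is bounded if $\delta<-\delta_*$ and unbounded if $\delta>-\delta_*$. If $\delta\le0$ or $\gamma>2/3$, the growth exponent is exactly*

$$\chi=\big(\delta_*+\min(\delta,0)\big)_+ . \tag{28}$$

*In the remaining case, $\gamma/2\le\chi\le\gamma/2+\delta$.*

By the uniform boundedness principle, for each $\chi'$ with $0\le\chi'<\chi$ there is a single perturbation with finite $N$ for which $t^{-\chi'}u$ is unbounded.

In the original parameters, the plasma is unstable when, for at least one sort of particles,

$$\tilde\lambda_{(T)}(1+\nu_{(T)})\left[3q_1(2\gamma-1)+2q_2(3\gamma-2)+q_3(\gamma-1)\right]>\gamma\left[\tilde\lambda_{(S)}(1+\nu_{(S)})+1\right]-\delta_* . \tag{29}$$

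The heating condition of [2] is (29) without the last term. In the interval $-\delta_*<\delta<0$ every component cools, and yet the plasma is unstable. The critical law is $\mathcal P\propto t^{-1/4}$ in the radiation era and $\mathcal P\propto t^{-1/3}$ in the matter era. Without the axion-aether forces $\delta=-\gamma<-\delta_*$, and the plasma is linearly stable.

### C. Quasi-periodic regime

Let $a=e^{\rho\sin\Omega t}$, $t_0=0$. Since $H$ has zeros, the law (6) is regular only for $\sigma_{2s}=0$, so we take $b_s=a^{\sigma_{1s}}$. The particle momenta are then periodic.

The product $b_s^2\omega_s^2$ is proportional to $\int W_s\psi_s^2\,d^3w$. By (12), at $a=1$,

$$c_s\equiv\frac{d\ln(b_s\omega_s)}{d\ln a}=\frac12\left[2\sigma_{1s}-1+(1-\sigma_{1s})\langle v_s^2\rangle\right],$$

where the average has the weight $|\mathbf v_s|\psi_s^2$. Put $\bar c=\sum_sc_s\omega_s^2/\omega_p^2$, also at $a=1$. For $X=(E,\xi_1,\xi_2,\dots)$ the system (19) becomes

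$$\dot X=\left[K_0+\rho K_1\sin\Omega t+\rho\,\Omega\cos\Omega t\ {\rm diag}(0,c_1,c_2,\dots)+O(\rho^2)\right]X, \tag{30}$$

with constant antisymmetric matrices $K_0$ and $K_1$.

Let $\Pi$ be the plane spanned by $(1,0,0,\dots)$ and $(0,\omega_1,\omega_2,\dots)/\omega_p$. The matrix $K_0$ generates the rotation of $\Pi$ with frequency $\omega_p$ and vanishes on the orthogonal complement.

Suppose that $\omega_p=\Omega/2$ at $a=1$. For $\rho=0$ the monodromy matrix over the period $2\pi/\Omega$ equals $-1$ on $\Pi$ and $+1$ on the complement. To first order, this semisimple eigenvalue $-1$ is split by the projection of the perturbation onto $\Pi$ [18].

The projection of $K_1$ is antisymmetric and commutes with rotations of $\Pi$, so its contribution averages to zero. The projection of the diagonal matrix is ${\rm diag}(0,\bar c)$. With $\mathbf l=(\sin\frac{\Omega t}2,\cos\frac{\Omega t}2)^{T}$, it contributes

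$$\rho\,\Omega\,\bar c\int_0^{2\pi/\Omega}\cos\Omega t\ \,\mathbf l\,\mathbf l^{T}dt=\frac{\pi\rho\bar c}{2}\,{\rm diag}(-1,1).$$

Two Floquet multipliers are therefore $-(1\pm\pi\rho\bar c/2)+o(\rho)$. If $\bar c\ne0$, one of them lies outside the unit circle, and by continuity this persists for nearby densities. The system (18) is smooth, finite-dimensional and periodic, so Lyapunov's theorem on instability in the first approximation applies to it.

**Result 5.** *Let $\omega_p=\Omega/2$ at $a=1$, let $\bar c\ne0$, and let $\rho\ne0$ be small. Then a homogeneous linear mode of the electric field grows exponentially in $t$, at the rate*

$$\Gamma=\tfrac14\,|\bar c\,\rho|\,\Omega+o(\rho). \tag{31}$$

*The plasma is also nonlinearly unstable in the sense of Lyapunov, and both instabilities persist for nearby densities.*

This resonance does not require the axion-aether forces: for $\sigma_{1s}=0$ we have $c_s=-\frac12(1-\langle v_s^2\rangle)<0$. The forces change its rate.

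## IV. Conclusions

We have obtained the distribution functions for the full set of forces of [2] and have tested the proposed link between heating and instability. For isotropic, monotone distributions, heating is neither sufficient nor necessary.

- A difference of temperatures alone causes no growth of the field, at any amplitude (Result 2).
- Unlimited heating does not destabilize the plasma during accelerated expansion (Result 3).
- During decelerated expansion, instability appears as soon as the momentum of one component decays with an exponent above $-\min(\gamma/2,1-\gamma)$ (Result 4).
- In the quasi-periodic regime the field can grow exponentially although the unperturbed momenta remain bounded (Result 5).

The results have the following limits. The background is fixed, the permittivity is constant, and the axionic modifications of the Lorentz force listed in [1] are omitted. Result 4 is linear and describes algebraic growth relative to the law $a^{-2}$, so the physical field itself may still decay. Its proof uses perturbations with fine structure in momentum space, and smoother perturbations may grow more slowly or not at all. We have not determined the exact exponent for $\delta>0$, $\gamma\le2/3$, and we have not settled the borderline cases $\gamma=1$ and $\delta=-\delta_*$ with $\gamma>2/3$.
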